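# Super-replication beyond unitary gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** From $N$ uses of an unknown unitary gate one can simulate nearly $N^2$ parallel uses. We determine exactly which families of quantum channels share this property. For compact smooth families with constant Kraus rank and Kraus-span dimension there is a dichotomy. If no generator of the family lies in the Kraus span, a deterministic network simulates $M$ uses with Choi infidelity $O((M/N^2)^k)$, for any prescribed $k$. Its error also vanishes on every product input when $M=o(N^2)$. Otherwise, the fidelity of every network tends to zero whenever $M/N\to\infty$. The protocol distills an almost noiseless phase gate from the unknown channel, using this same gate recursively to program the error-correcting code. For arbitrary families, with no smoothness assumed, we give a necessary and sufficient condition for super-replication and a formula for the optimal rate. Every rate between linear and quadratic occurs.

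---

Unknown quantum states cannot be copied [1], and states from a continuous set cannot be replicated deterministically at a superlinear rate [2]. Gates behave differently. Dür, Sekatski and Skotiniotis [3] showed that $N$ uses of a phase gate can simulate nearly $N^2$ parallel uses. Chiribella, Yang and Huang [4] extended this *super-replication* to all unitary gates. Their network is accurate on typical inputs, although it fails on inputs $|\varphi\rangle^{\otimes M}$. It has recently been adapted to complex conjugation [5].

These constructions rely on group representations, which general channels do not provide. Sekatski, Guryanova, Kothakonda and Skotiniotis [6] posed the replication problem for arbitrary families of channels. They derived necessary conditions from channel discrimination and metrology, ruled out several families, and super-replicated noisy phase gates. They also showed that estimation suffices to super-replicate qubit gates. The same route is open for other families with Heisenberg-limited tomography [7,8]. To our knowledge, no general criterion that is both necessary and sufficient was known.

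In this letter we give such a criterion. For regular smooth families it is the *Hamiltonian-not-in-Kraus-span* condition of quantum metrology [9,10], imposed at every point and in every direction. When it holds, we reach the quadratic rate with an error below any prescribed power of $M/N^2$, which estimation cannot do in general. When it fails, we prove that the fidelity vanishes at every superlinear rate. Universal super-replication of unitary gates is the case of one Kraus operator, now with all product inputs covered. We then remove the smoothness assumption and find the optimal rate of every family.

***Super-replication of smooth families.*** Let $\mathsf S$ be a known set of channels from $\mathbb C^d$ to $\mathbb C^{d'}$. A replication network queries an unknown $\mathcal E\in\mathsf S$ at most $N$ times and deterministically implements a channel $\Lambda_{\mathcal E}$ on $M\ge N$ systems. Write $J(\cdot)$ for the normalized Choi state and $f(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. The optimal fidelity is

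$$F[N\to M]=\sup_{\rm networks}\ \inf_{\mathcal E\in\mathsf S}\ f\big(J(\Lambda_{\mathcal E}),J(\mathcal E)^{\otimes M}\big)^2 .$$

For unitary gates this is the entanglement fidelity used in Ref. [4].

The *Kraus span* of a channel with Kraus operators $K_i$ is $\mathsf K=\operatorname{span}\{K_i^\dagger K_j\}$. We call $\mathsf S$ *regular* if it is a compact smooth submanifold, of dimension $m\ge1$ and possibly with boundary, on which the Kraus rank and $\dim\mathsf K$ are constant.

In local coordinates $\theta\in\mathbb R^m$, a regular family has smooth Stinespring isometries $V_\theta=\sum_iK_i(\theta)\otimes|i\rangle$ with linearly independent $K_i(\theta)$ (Appendix B). Its generators are the Hermitian operators $H_l=iV_\theta^\dagger\partial_lV_\theta$. The criterion is

$$H_1(\theta),\dots,H_m(\theta)\ \text{ are linearly independent modulo }\mathsf K_\theta\ \text{ at every point of }\mathsf S. \tag{1}$$

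A different choice of Kraus operators shifts each $H_l$ by an element of $\mathsf K_\theta$, so (1) depends only on $\mathsf S$.

**Theorem 1.** *Let $\mathsf S$ be regular.*

*(i) If (1) holds, then for every positive integer $k$ there is a constant $C$, depending only on $k$ and $\mathsf S$, such that*

$$F[N\to M]\ge 1-C\,(M/N^2)^k. \tag{2}$$

*The network achieving (2) also has trace-distance error at most $C(M/N^2)^{1/4}$ on every product input. Each factor of the input may include its own reference system.*

*(ii) If (1) fails, then $F[N\to M]\to0$ whenever $M/N\to\infty$.*

*(iii) In both cases, $F[N\to M]\to0$ whenever $M/N^2\to\infty$.*

The network passes through an intermediate resource, the phase gate

$$P_\theta=\sum_{p\in\{-L,\dots,L\}^m}e^{ip\cdot\theta}|p\rangle\langle p| .$$

Condition (1) provides a code that extracts $P_\theta$ exactly from $2mL$ uses of the channel. The difficulty is that the encoder and decoder depend on the unknown $\theta$. We therefore program them with $P_\theta$ itself. This circular prescription is a contraction: an imperfect phase gate yields a much better one, and the step can be repeated.

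**Proof of (i).** Put

$$\kappa=(M/N^2)^{1/4},\qquad r=\frac{\kappa}{\sqrt M}=\frac1{\kappa N}.$$

We may assume that $\kappa$ is small, since otherwise the claims hold for large $C$. Then $N\ge\kappa^{-4}$ is large. Set $\ell=4k$, and let $L$ be the largest integer of the form $(m+1)L_0+1$ with $6\cdot12^\ell\cdot2mL\le N/2$. Thus $L=\Theta(N)$ and $1/(Lr)=O(\kappa)$. The network has three stages.

1. *Locate.* Spend $N/2$ queries to choose a point of $\mathsf S$, and take it as the origin of the coordinates. By Lemmas 4 and 5 (Appendix C), $|\theta|\le r$ except with probability $O(e^{-cNr})=O(e^{-c/\kappa})$.

2. *Distill.* By Lemma 2 (Appendix B), at most $12^\ell\cdot 2mL$ queries implement $P_\theta$ with diamond-norm error $O(\kappa^\ell)$. The remaining budget pays for six such gates.

3. *Replicate.* Extend $V_x$ to a smooth unitary $u(x)$ with $u(x)(|\varphi\rangle|0\rangle)=|0\rangle V_x|\varphi\rangle$. Multiply it by $\exp[i\sum_lx_l\operatorname{Tr}H_l(0)/d]$, so that $u(0)^\dagger\partial_lu(0)$ has zero mean on a maximally entangled input. Apply the circuit of Lemma 1 (Appendix A) for $u(x)^{\otimes M}$, with the distilled gates in its six slots. Discard everything but the $M$ outputs.

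By Lemma 1(a), the resulting Choi state is within $O(\kappa^\ell)$ of $J(\mathcal E_\theta)^{\otimes M}$ in trace distance. This gives (2). Lemma 1(c) gives error $O(\kappa)$ on every pure product input, and mixed factors are covered by purification. ∎

High Choi fidelity also implies accuracy on typical entangled inputs. Suppose a network has Choi fidelity $F$ at $\mathcal E$. By Uhlmann's theorem, $\mathcal E^{\otimes M}$ and $\Lambda_{\mathcal E}$ have dilations $V,W$ with $\operatorname{Tr}V^\dagger W=d^M\sqrt F$. On input $|\Psi\rangle$, their outputs satisfy $f\ge\operatorname{Re}\langle\Psi|V^\dagger W|\Psi\rangle$. This function is 2-Lipschitz and has mean $\sqrt F$. By Lévy's lemma (see Ref. [11]), the fraction of pure inputs with $f<\sqrt F-\epsilon$ is at most $2\exp(-c\,d^M\epsilon^2)$, with $c>0$ universal.

***Unknown gates followed by noise.*** Consider $\mathsf S=\{\mathcal N\circ\mathcal U:U\in\mathsf{SU}(d)\}$, where $\mathcal N$ is a known channel with Kraus operators $K_i$. This is the orbit of a compact group, so it is regular unless it is a single point.

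By symmetry it suffices to check (1) at $U=I$. The curve $U=e^{-isH}$ has generator $H$ modulo $\mathsf K$. Its velocity vanishes exactly when $H$ commutes with the range of $\mathcal N^\dagger$. Hence **the family can be super-replicated if and only if**

$$[K_i^\dagger K_j,\ \mathcal N^\dagger(X)]=0\qquad\text{for all }i,j,X. \tag{3}$$

Taking $\mathcal N$ to be the identity recovers the quadratic rate of Ref. [4]. Equation (3) also holds when $\mathcal N$ discards a subsystem or performs a projective measurement. Thus a completely unknown von Neumann measurement, whose $1\to2$ cloning was studied in Ref. [12], can be replicated with the fidelity (2).

If $\mathcal N$ is injective as a linear map, (3) reduces to perfect correctability, $K_i^\dagger K_j\propto I$. This agrees with the fragility under weak noise found in Ref. [6].

***Optimality of the rates.*** We compare two channels through

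$$h(\mathcal E,\mathcal E')=\min\frac1d\operatorname{Re}\operatorname{Tr}(I-V^\dagger W),\qquad \delta(\mathcal E,\mathcal E')=\min\|I-V^\dagger W\| . \tag{4}$$

Both minima run over dilations $V$ of $\mathcal E$ and $W$ of $\mathcal E'$ with a common environment. Quantities of this kind underlie the discrimination bounds of Refs. [13,14].

Uhlmann's theorem gives $h=1-f(J(\mathcal E),J(\mathcal E'))$. For dilations attaining $h$, we have $\|I-V^\dagger W\|\le\|V-W\|_2=\sqrt{2dh}$. Therefore

$$\delta^2/(2d)\le h\le\delta. \tag{5}$$

Suppose that $\mathcal E_1,\dots,\mathcal E_K\in\mathsf S$ satisfy $\delta(\mathcal E_1,\mathcal E_j)\le t$ for all $j$, and $h(\mathcal E_i,\mathcal E_j)\ge h_0$ for $i\ne j$. Appendix D shows that

$$\sqrt{F[N\to M]}\le\sqrt{\frac{1+(K-1)(1-h_0)^M}{K}}+\sqrt{2(e^{Nt}-1)} . \tag{6}$$

This extends the two-channel argument of Ref. [6]. It holds for adaptive networks and for processes with indefinite causal order.

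**Proof of Theorem 1(ii) and (iii).** Take a coordinate segment $\mathcal E_s$, $s\ge0$, with nonzero velocity. The Fuchs–van de Graaf inequality gives $h(\mathcal E_s,\mathcal E_{s'})\ge c|s-s'|^2$. Smoothness gives $\delta(\mathcal E_0,\mathcal E_s)=O(s^\gamma)$ with $\gamma=1$.

If (1) fails, choose the segment so that its generator at $s=0$ equals $V_0^\dagger XV_0$, with $X$ a Hermitian operator on the environment. The derivative of $V_0^\dagger e^{isX}V_s$ then vanishes at zero, so we can take $\gamma=2$.

Apply (6) to the points $s_j=(j-1)\lambda/\sqrt M$, with $K$ and $\lambda$ fixed. If $N/M^{\gamma/2}\to0$, then $\limsup F\le1/K+e^{-c\lambda^2}$. Now let $K,\lambda\to\infty$. ∎

***Coherent replication vs estimation.*** The bound (2) is in general out of reach for networks that first measure the channel and then act on the outcome alone.

For $M\le N^2$, take two phase gates with $\delta=1/(10N)$. By Eq. (D1), their outcome distributions have total variation distance below $1/2$. By (5), their pure target states have overlap at most $1-cM/N^2$. The infidelities of any state with these two targets therefore sum to at least $cM/N^2$. It follows that $1-F=\Omega(M/N^2)$ for all such networks.

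***Extension to arbitrary families.*** Now let $\mathsf S$ be any set of channels. In analogy with the modulus of continuity of classical minimax theory [15], define

$$\omega(t)=\sup\{h(\mathcal E,\mathcal E'):\ \mathcal E,\mathcal E'\in\mathsf S,\ \delta(\mathcal E,\mathcal E')\le t\}.$$

We say that $\mathsf S$ *can be super-replicated* if $F[N\to M]\to1$ for some $M=M(N)$ with $M/N\to\infty$. Its *rate* $R$ is the supremum of the $\alpha$ for which $F[N\to\lceil N^\alpha\rceil]\to1$.

**Theorem 2.** *A family $\mathsf S$ can be super-replicated if and only if $\omega(t)=o(t)$ as $t\to0$. If $\mathsf S$ is infinite, then*

$$R=\liminf_{t\to0}\frac{\log\omega(t)}{\log t}\in[1,2]. \tag{7}$$

**Proof.** Lemma 4 outputs $\mathcal E'\in\mathsf S$ such that $\delta(\mathcal E,\mathcal E')\le C\log(2/\eta)/N$ with probability at least $1-\eta$. Here $C$ depends only on $d$ and $d'$. Applying $\mathcal E'^{\otimes M}$ gives

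$$F[N\to M]\ge1-\eta-2M\,\omega\big(C\log(2/\eta)/N\big). \tag{8}$$

Conversely, use (6) with $K=2$ and $t=1/(100N)$. If $F\ge0.99$, it gives $(1-\omega(t))^M>1/e$. Hence

$$F[N\to M]\ge0.99\quad\Longrightarrow\quad M\,\omega\big(1/(100N)\big)\le1. \tag{9}$$

If $\omega(t)=o(t)$, then (8) yields super-replication when $\eta\to0$ slowly enough. The reverse implication follows from (9) and the monotonicity of $\omega$.

The same two bounds, with $\eta=1/N$, give the formula for $R$. An infinite family contains distinct channels with arbitrarily small $\delta$, so (5) gives $1\le R\le2$. ∎

Without regularity, the dichotomy of Theorem 1 breaks down. Let $\mathcal D_z$ be the qubit channel that multiplies $|0\rangle\langle1|$ by $z$ and preserves the diagonal. For real $p\ge1$ and $q\ge0$, consider

$$\mathcal E_\theta=\mathcal D_{z(\theta)}\otimes\mathcal D_{w(\theta)},\qquad z=e^{i\theta}\cos(\theta^p),\quad w=e^{i\theta^{q+1}},\quad\theta\in[0,1]. \tag{10}$$

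Its Kraus rank drops at $\theta=0$, and its rate is $R=1+p/(p+q)$ (Appendix E). Thus every rate in $(1,2)$ occurs, and every rational one occurs on a real-analytic curve of two-qubit channels.

In conclusion, super-replication is possible exactly when the Choi infidelity of nearby channels is negligible compared with the quantity $\delta$ in (4). For regular families this reduces to condition (1), which separates quadratic replication from a strong converse at all superlinear rates. All our results hold at fixed dimension, and we have not optimized constants or circuit size. For unitary gates, the network of Ref. [4] retains the advantage of an exponentially small Choi infidelity. Whether (2) can be made exponential for all analytic regular families satisfying (1) remains open.

## Appendix A: Programming a product of gates with a phase gate

In Appendices A and B, $\kappa$ and $r$ are small, $L=(m+1)L_0+1$, and

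$$|\theta|\le r,\qquad 1/(Lr)=O(\kappa),\qquad \sqrt n\,r\le\kappa,$$

where $n$ is the number of sites. The last inequality holds in the proof of Theorem 1 because there $n\le M$.

Let $u(x)$ be a smooth unitary-valued function near $0\in\mathbb R^m$. Call it *balanced at* a unit vector $\psi^0$ if $\langle\psi^0|u(0)^\dagger\partial_lu(0)|\psi^0\rangle=0$ for all $l$. Consider

$$T(x)=\bigotimes_{s=1}^nu_s(x),\qquad\Psi=\bigotimes_{s=1}^n\psi_s,$$

where the derivatives of each order of the $u_s$ are uniformly bounded. Call $\Psi$ *admissible* if each $\psi_s$ is within $O(r)$ of a vector at which $u_s$ is balanced. A site may contain a reference or an environment on which $u_s$ acts trivially.

**Lemma 1.** *There is a circuit, depending only on $T$, $r$ and $L$, with six slots acting on an auxiliary clock register. It has the following properties, with errors measured in trace distance.*

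*(a) With $P_\theta$ in the slots, it maps an admissible $\Psi$ to $T(\theta)\Psi$ with error $O(\kappa^j)$, for every $j$.*

*(b) With arbitrary channels in the slots, it maps an admissible $\Psi$ to $T(0)\Psi$ with error $O(\kappa)$.*

*(c) With arbitrary channels in the slots, it maps any product vector $\Psi$ to $T(\theta)\Psi$ with error $O(\kappa)$.*

*Parts (a) and (b) also hold when $T$ and $\Psi$ are coherently controlled by a further register, possibly entangled with a reference.*

**Proof.** *Derivative bound.* Let $\Psi$ be admissible. For $|x|\le2r$ and every multi-index $\gamma$, we claim that

$$\|\partial^\gamma T(x)\Psi\|=O(n^{|\gamma|/2}),\qquad\|\partial^\gamma T(x)^\dagger\, T(\theta)\Psi\|=O(n^{|\gamma|/2}). \tag{A1}$$

In both cases the vector being differentiated is a product of unit vectors $v_s(x)$ with $\langle v_s|\partial_lv_s\rangle=O(r)$. The squared norm of its derivative is

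$$\partial_x^\gamma\partial_y^\gamma\prod_s\langle v_s(y)|v_s(x)\rangle\Big|_{y=x}.$$

Expand by the Leibniz rule, and group the terms according to which of the $2|\gamma|$ derivatives fall on a common site. Undifferentiated factors equal one. After summing over sites, a group of one derivative contributes $O(nr)=O(\sqrt n)$, and a larger group contributes $O(n)$. The total is $O(n^{|\gamma|})$, which proves (A1).

With a control register, the squared norm is an average over control values. So (A1) still holds, and the proofs of (a) and (b) use nothing else about $\Psi$.

*Fourier truncation.* Fix a smooth $\chi:\mathbb R^m\to[0,1]$ that equals one for $|x|\le1$ and zero for $|x|\ge2$. On the torus $[-\pi,\pi]^m$, define

$$\widetilde T(x)=T\big(\chi(x/r)\,x\big)=\sum_{q\in\mathbb Z^m}e^{iq\cdot x}\,T_q .$$

Note that $\widetilde T(\theta)=T(\theta)$. By (A1) and $\sqrt n\le1/r$, the derivatives of $\widetilde T\Psi$ of order $j\ge1$ are $O(r^{-j})$. They are supported in a volume $O(r^m)$. Integration by parts gives $\|T_q\Psi\|=O(r^m(r|q|)^{-j})$ for $q\ne0$. The same bound holds for $T_q^\dagger T(\theta)\Psi$. Hence, for every $j>m$,

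$$\xi:=\sum_{|q|_\infty>L_0}\big(\|T_q\Psi\|+\|T_q^\dagger T(\theta)\Psi\|\big)=O\big((rL_0)^{m-j}\big)=O(\kappa^{j-m}). \tag{A2}$$

*The circuit.* Let $S^q|p\rangle=|p+q\rangle$ on the clock, with addition modulo $2L+1$, and put $\mathbf T=\sum_qS^q\otimes T_q$. On a joint eigenvector of the shifts with eigenvalues $e^{iq\cdot x}$, the operator $\mathbf T$ acts as $\widetilde T(x)$. It is therefore unitary.

Let $|a\rangle$ be the uniform superposition over $|p|_\infty\le mL_0$. Let $|b\rangle$ have half that amplitude at every $p$ with $|p|_\infty\le(m+1)L_0$. These components have total weight at most $(1+1/m)^m/4<1$. Put the remaining weight of $|b\rangle$ on a point with $|p|_\infty=L$. Then

$$\langle b|P_\theta S^qP_\theta^\dagger|a\rangle=\tfrac12e^{iq\cdot\theta}\qquad\text{for }|q|_\infty\le L_0 .$$

Set $Y=P_\theta\mathbf TP_\theta^\dagger$ and $Z=\langle b|Y|a\rangle$. By (A2),

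$$Z\Psi=\tfrac12T(\theta)\Psi+O(\xi),\qquad Z^\dagger T(\theta)\Psi=\tfrac12\Psi+O(\xi).$$

We now use one round of oblivious amplitude amplification [16]. The circuit prepares $|a\rangle$, applies

$$G=-Y(I-2|a\rangle\langle a|)\,Y^\dagger(I-2|b\rangle\langle b|)\,Y,$$

and discards the clock. It needs six slots, because $P_\theta^\dagger$ is $P_\theta$ conjugated by $p\mapsto-p$. Expanding the product gives

$$\langle b|G|a\rangle\Psi=(3Z-4ZZ^\dagger Z)\Psi=T(\theta)\Psi+O(\xi).$$

Since $G$ is unitary, $G|a\rangle\Psi=|b\rangle T(\theta)\Psi+O(\sqrt\xi)$. This proves (a).

*Arbitrary slots.* Dilate the channels in the slots, and compare with the circuit in which $\mathbf T$ is replaced by $I\otimes T(0)$. In that circuit the clock stays decoupled, while the sites undergo $T(0)$, $T(0)^\dagger$ and $T(0)$. Evaluated on these states, each of the three replacements costs at most

$$\sup_x\|(\widetilde T(x)-T(0))\Psi\|=O(\sqrt n\,r)=O(\kappa).$$

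Telescoping proves (b).

For an arbitrary product vector, $|\langle\psi_s|u_s(0)^\dagger u_s(x)|\psi_s\rangle|\ge1-O(r^2)$ when $|x|\le2r$. Hence $\widetilde T(x)\Psi=e^{i\phi(x)}T(0)\Psi+O(\kappa)$ for some real $\phi(x)$. Repeat the comparison, with the phases $e^{i\phi(x)}$ acting on the clock alone. The output is within $O(\kappa)$ of the state $T(0)\Psi$. Taking $x=\theta$ shows that the state $T(\theta)\Psi$ is too. This proves (c). ∎

## Appendix B: Distillation of the phase gate

### 1. A smooth family of codes

We first construct smooth isometries. Let $J_x$ be the unnormalized Choi matrix of $\mathcal E_x$. Let the columns of a fixed matrix $B$ be a basis of its range at one point. Since the rank is constant, the matrix $A_x=J_xB(B^\dagger J_xB)^{-1/2}$ is smooth near that point and satisfies $A_xA_x^\dagger=J_x$. Its columns give the Kraus operators of $V_x$.

The code below is of the type used in Ref. [9], but it is chosen smoothly in the parameter. The orthogonal projection onto $\mathsf K_x^\perp$ preserves Hermiticity, and it is smooth because $\dim\mathsf K_x$ is constant. By (1), the projected generators are linearly independent. Minus their dual basis consists of smooth Hermitian operators $D_j(x)$ with

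$$D_j(x)\perp\mathsf K_x,\qquad\operatorname{Tr}[D_j(x)H_l(x)]=-\delta_{jl}. \tag{B1}$$

They are traceless, since $I\in\mathsf K_x$. Rescaling the coordinates by a small constant rescales $D_j$ by the same constant. We can therefore assume $\|D_j\|\le1/(2d)$.

Let $\alpha_0=d^{-1/2}\sum_i|i\rangle|i\rangle$ and

$$\alpha_j(x)=\Big(\sqrt{I/d+D_j(x)}\otimes I\Big)\sum_i|i\rangle|i\rangle .$$

By (B1), the vectors $V_x\alpha_j(x)$ and $V_x\alpha_0$ have the same marginal $\sigma_x$ on the environment. This marginal is invertible, because the Kraus operators are linearly independent. Applying $\sigma_x^{-1/2}$ to either vector and viewing the result as a matrix gives a smooth isometry. On a small chart, Gram–Schmidt completes these isometries to smooth unitaries.

We thus obtain smooth unitaries $U_j(x)$ and $C_j(x)$, neither acting on the environment, with

$$U_j(x)\alpha_0=\alpha_j(x),\qquad C_j(x)V_x\alpha_j(x)=e^{ix_j}V_x\alpha_0 . \tag{B2}$$

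The encoder $U_j$ is balanced at $\alpha_0$, because $\langle\alpha_j|\partial_l\alpha_j\rangle=\frac12\partial_l\operatorname{Tr}(I/d+D_j)=0$.

For the decoder, put $v=V_x\alpha_j(x)$ and $y=e^{ix_j}V_x\alpha_0$. By (B1),

$$\langle v|\partial_lv\rangle=i\delta_{jl}-i\operatorname{Tr}H_l/d=\langle y|\partial_ly\rangle .$$

Differentiating $y=C_jv$ gives $\langle v|C_j^\dagger\partial_lC_j|v\rangle=0$. Thus $C_j$ is balanced at $V_0\alpha_j(0)$.

These identities hold wherever the origin is placed in the chart, since moving it changes $C_j$ only by a constant phase. Finitely many charts cover $\mathsf S$, so all constants are uniform. Near a boundary, extend the unitary-valued functions smoothly and restore unitarity by polar decomposition. The identities are needed only at $0$ and $\theta$, which both lie in $\mathsf S$.

### 2. The recursion

Let $\mathcal P$ denote the unitary channel of $P_\theta$.

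**Lemma 2.** *Assume (1) and let $n=2mL$. For each fixed $\ell$, a circuit independent of $\theta$, with at most $12^\ell n$ queries to $\mathcal E_\theta$, implements a channel $\mathcal Q_\ell$ with $\|\mathcal Q_\ell-\mathcal P\|_\diamond=O(\kappa^\ell)$.*

**Proof.** Take sites $(j,s)$ with $1\le j\le m$ and $1\le s\le2L$. When the data register is in the state $|p\rangle$, call a site *active* if $s\le p_j+L$. Consider the following circuit.

1. Prepare every site in $\alpha_0$.
2. Apply $U_j(\theta)$ to each active site $(j,s)$.
3. Query the channel on the first half of every site.
4. Apply $C_j(\theta)$ to each active site $(j,s)$, and discard all sites.

By (B2), the purified state before discarding is

$$e^{i\sum_j(p_j+L)\theta_j}\,|p\rangle\otimes(V_\theta\alpha_0)^{\otimes n}.$$

The circuit therefore implements $\mathcal P$ exactly.

Replace steps 2 and 4 by the circuits of Lemma 1, controlled on $p$. This defines a channel $\Gamma[\mathcal R_1,\dots,\mathcal R_{12}]$ on the data register, multilinear in the contents of its twelve slots. The decoder inputs $V_\theta\alpha_j(\theta)$ and $V_\theta\alpha_j(0)$ are both within $O(r)$ of $V_0\alpha_j(0)$, so both are admissible. Parts (a) and (b) of Lemma 1 give

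$$\|\Gamma[\mathcal P,\dots,\mathcal P]-\mathcal P\|_\diamond=O(\kappa^\ell),\qquad\|\Gamma[\mathcal R_1,\dots,\mathcal R_{12}]-\Gamma_0\|_\diamond=O(\kappa). \tag{B3}$$

The second bound holds for all channels $\mathcal R_i$. Here $\Gamma_0$ is the channel obtained by using $U_j(0)$ and $C_j(0)$, so it does not depend on the slots.

Suppose that $\|\mathcal Q-\mathcal P\|_\diamond\le\epsilon$, and let $X$ be the unnormalized Choi matrix of $\mathcal Q-\mathcal P$. Watrous's formula [17] states that

$$\tfrac12\|\mathcal Q-\mathcal P\|_\diamond=\min\{\|\operatorname{Tr}_{\rm out}Z\|:\ Z\ge0,\ Z\ge X\}.$$

Add a positive operator to an optimal $Z$ so that $\operatorname{Tr}_{\rm out}Z=\epsilon I$. Then $Z/\epsilon$ and $(Z-X)/\epsilon$ are Choi matrices of channels $\mathcal R$ and $\mathcal R'$, and

$$\mathcal Q-\mathcal P=\epsilon(\mathcal R-\mathcal R').$$

By multilinearity and the second bound in (B3), changing one slot from $\mathcal P$ to $\mathcal Q$ changes $\Gamma$ by $O(\kappa\epsilon)$. Doing this twelve times gives

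$$\|\Gamma[\mathcal Q,\dots,\mathcal Q]-\mathcal P\|_\diamond=O(\kappa\epsilon+\kappa^\ell).$$

Start from the identity channel $\mathcal Q_0$, whose error is at most 2, and set $\mathcal Q_{i+1}=\Gamma[\mathcal Q_i,\dots,\mathcal Q_i]$. After $\ell$ steps the error is $O(\kappa^\ell)$. The query counts satisfy $N_0=0$ and $N_{i+1}=n+12N_i$, so $N_\ell\le12^\ell n$. ∎

## Appendix C: Locating the unknown channel

For any fixed dilations $V,W$, the uniqueness of Stinespring dilations gives

$$\delta(\mathcal E,\mathcal E')=\min_{\|\Omega\|\le1}\|I-V^\dagger\Omega W\|, \tag{C1}$$

where $\Omega$ acts between the environments. In particular $\delta\le1$.

### 1. Interferometric tests

A *test* is a linear functional

$$z(\mathcal E)=\operatorname{Tr}\big[C\,(\mathcal E\otimes\mathcal I)(|\beta\rangle\langle\alpha|)\big]=\langle V\alpha|C|V\beta\rangle .$$

Here $\alpha,\beta$ are unit vectors of the input and a reference, and $C$ is a contraction on the output and the reference. Direct sums on the reference show that tests form a convex set. This set is closed under multiplication by phases, and it contains a test equal to $1$ on all channels.

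**Lemma 3.** *Let $\delta=\delta(\mathcal E,\mathcal E')$.*

*(a) Every test satisfies $|z(\mathcal E')-z(\mathcal E)|\le4\delta+4\sqrt{\delta\,|1-z(\mathcal E)|}$.*

*(b) If $0<t<\delta$, some test satisfies $|1-z(\mathcal E)|\le3t$ and $|z(\mathcal E')-z(\mathcal E)|=t$.*

**Proof.** (a) Take dilations attaining $\delta$, and put $\Delta=W-V$. Then $\|V^\dagger\Delta\|=\delta$ and $\|\Delta\|^2\le2\delta$. We have

$$z(\mathcal E')-z(\mathcal E)=\langle\Delta\alpha|CV\beta\rangle+\langle C^\dagger V\alpha|\Delta\beta\rangle+\langle\Delta\alpha|C\Delta\beta\rangle .$$

Both $\|CV\beta-V\alpha\|^2$ and $\|C^\dagger V\alpha-V\beta\|^2$ are at most $2|1-z(\mathcal E)|$. Each of the first two terms thus has modulus at most $\delta+2\sqrt{\delta|1-z(\mathcal E)|}$. The third has modulus at most $2\delta$.

(b) The minimax theorem applied to (C1) gives

$$\delta=\max_{\|X\|_1\le1}\ \min_{\|\Omega\|\le1}\operatorname{Re}\operatorname{Tr}[X(I-V^\dagger\Omega W)].$$

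An optimal $X$ has trace norm one, so $X=\operatorname{Tr}_{\rm ref}|\psi'\rangle\langle\psi|$ for unit vectors $\psi,\psi'$. By Uhlmann's theorem, $\delta=\operatorname{Re}\langle\psi|\psi'\rangle-f(\mathcal E(\psi),\mathcal E'(\psi'))$. Adjust a phase so that $s=\langle\psi|\psi'\rangle\ge0$. Then $f(\mathcal E(\psi),\mathcal E'(\psi'))<s-t$.

Alberti's formula [18] states that $f(\rho,\sigma)^2=\inf_{B>0}\operatorname{Tr}[\rho B^{-1}]\operatorname{Tr}[\sigma B]$. After rescaling, it provides $B>0$ with

$$\operatorname{Tr}[\mathcal E(\psi)B^{-1}]\le s-t,\qquad\operatorname{Tr}[\mathcal E'(\psi')B]\le s-t. \tag{C2}$$

Define the test $z_1$ by

$$\alpha=\frac{\psi+i\psi'}{\sqrt2},\qquad\beta=\frac{\psi-i\psi'}{\sqrt2},\qquad C=\frac{B+i}{B-i}.$$

For any channel with dilation $V$, put $x=V\psi$, $y=V\psi'$ and $e=x-By$. Direct expansion gives $V\alpha-CV\beta=-i\sqrt2\,(B-i)^{-1}e$. Using $x+iy=e+(B+i)y$, we find

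$$1-z_1=\Big\langle e\Big|\frac{1-iB}{1+B^2}\Big|e\Big\rangle+i\big(\langle y|B|y\rangle-s\big). \tag{C3}$$

We also have the identity

$$\langle y|B|y\rangle-s=\langle e|B^{-1}|e\rangle+s-\langle x|B^{-1}|x\rangle. \tag{C4}$$

Let $\Pi$ project onto the eigenvalues of $B$ larger than one, and define

$$\mu=\langle e|(I-\Pi)(1+B^2)^{-1}|e\rangle,\qquad\nu=\langle e|\Pi(1+B^2)^{-1}|e\rangle .$$

Then $\operatorname{Re}(1-z_1)=\mu+\nu$. Insert (C2) in (C3), using (C4) in the case of $\mathcal E$. Since $B^{-1}-B(1+B^2)^{-1}=B^{-1}(1+B^2)^{-1}$, this gives

$$\operatorname{Im}[1-z_1(\mathcal E)]\ge t+\mu(\mathcal E),\qquad\operatorname{Im}[1-z_1(\mathcal E')]\le-t-\nu(\mathcal E'). \tag{C5}$$

Next, $\nu/2=\|\Pi(V\alpha-CV\beta)\|^2/4$ is an outcome probability of a one-query experiment. The experiment prepares $(|0\rangle\alpha+|1\rangle\beta)/\sqrt2$, applies the channel and the controlled unitary $C$, and tests $|-\rangle\langle-|\otimes\Pi$. Hence $z_2=1-\nu$ is also a test.

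Put $\Delta_i=|z_i(\mathcal E)-z_i(\mathcal E')|$. By (C5),

$$\Delta_1\ge2t+\mu(\mathcal E)+\nu(\mathcal E'),\qquad 0\le\operatorname{Im}[1-z_1(\mathcal E)]\le\Delta_1 .$$

It follows that $\mu(\mathcal E)+\nu(\mathcal E)\le\Delta_1+\Delta_2$. Therefore $|1-z_i(\mathcal E)|\le2\Delta_1+\Delta_2$ for $i=1,2$. Choose the index $i$ with the larger $\Delta_i$. The convex combination $z=1-(t/\Delta_i)(1-z_i)$ has both required properties. ∎

### 2. The estimation procedure

As in Ref. [7], we halve the error in successive rounds.

**Lemma 4.** *Let $\mathsf S$ be any family, $D=(dd')^2$, and $t,\eta\in(0,1)$. With $O(D^3\log(2D/\eta)/t)$ queries to $\mathcal E\in\mathsf S$, one can output $\mathcal E'\in\mathsf S$ such that $\delta(\mathcal E,\mathcal E')\le t$ with probability at least $1-\eta$. The implied constant is universal.*

**Proof.** Suppose first that we know a channel $\mathcal G$ with $\delta(\mathcal E,\mathcal G)\le2t$. Let $\mathsf Z$ be the set of tests with $|1-z(\mathcal G)|\le21t$. By Lemma 3(a),

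$$|1-z(\mathcal E)|\le3t\ \Longrightarrow\ z\in\mathsf Z\ \Longrightarrow\ |1-z(\mathcal E)|\le55t. \tag{C6}$$

The set $\mathsf Z$ is bounded and spans a space of dimension at most $D$. Choose a basis $\{z_j\}\subset\mathsf Z$ of this space whose determinant has at least half the supremal modulus. By Cramer's rule, every $z\in\mathsf Z$ equals $\sum_jc_jz_j$ with $|c_j|\le2$. This is a barycentric spanner [19].

Put $n=\max\{1,\lfloor1/(220t)\rfloor\}$, so that $1/440\le nt\le1$. To measure a test $z$, prepare $(|0\rangle\alpha^{\otimes n}+|1\rangle\beta^{\otimes n})/\sqrt2$ and apply $\mathcal E^{\otimes n}$. The observable $|0\rangle\langle1|\otimes C^{\otimes n}+{\rm h.c.}$ has norm at most one and mean $\operatorname{Re}z(\mathcal E)^n$. A phase shift gives the imaginary part.

By Hoeffding's inequality, $O(D^2\log(2D/\eta))$ repetitions per test determine every $z_j(\mathcal E)^n$ to within $nt/(20D)$, except with total probability $\eta$.

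On the disc $|1-\zeta|\le55t$ we have $|\zeta^n-\zeta'^n|\ge n|\zeta-\zeta'|/2$. This is trivial for $n=1$. For $n>1$, each term of $\sum_i\zeta^i\zeta'^{\,n-1-i}$ is within $e^{1/4}-1<1/2$ of one. By (C6), we thus learn every $z_j(\mathcal E)$ to within $t/(5D)$.

Output any $\mathcal E'\in\mathsf S$ that matches these estimates to the same accuracy. One exists when the estimates are correct, namely $\mathcal E$. Then $|z(\mathcal E)-z(\mathcal E')|\le4t/5$ for all $z\in\mathsf Z$. By Lemma 3(b) and (C6), $\delta(\mathcal E,\mathcal E')\le t$.

Finally, start from any $\mathcal G\in\mathsf S$, for which $\delta\le1$. Run rounds $i=1,\dots,i_*=\lceil\log_2(1/t)\rceil$, with accuracy $2^{-i}$ and failure probability $2^{i-i_*-1}\eta$. The failure probabilities sum to less than $\eta$. The total cost is

$$O\Big(D^3\sum_i2^i\big[\log(2D/\eta)+i_*-i\big]\Big)=O\big(D^3\log(2D/\eta)/t\big).\qquad∎$$

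### 3. From $\delta$ to the coordinates

**Lemma 5.** *If $\mathsf S$ is regular and satisfies (1), there is $c>0$ such that $\delta(\mathcal E,\mathcal E')\ge c\|J(\mathcal E)-J(\mathcal E')\|_1$ for all $\mathcal E,\mathcal E'\in\mathsf S$.*

**Proof.** Otherwise the ratio of $\delta$ to the trace norm tends to zero along a sequence of pairs. Then $\delta\to0$. By (5) and compactness, we may assume that both channels converge to one point $\theta_*$.

Write $\theta,\theta'$ for their coordinates, $V,V'$ for their smooth isometries, and $\Delta=|\theta'-\theta|$. Then $\delta=o(\Delta)$. We may also assume that $(\theta'-\theta)/\Delta$ converges to a unit vector $v$.

An optimal $\Omega$ in (C1) satisfies $\|V-\Omega V'\|^2\le2\delta\to0$. The Kraus operators at $\theta_*$ are linearly independent, so $\Omega\to I$. Divide the identity

$$V^\dagger(I-\Omega)V=(I-V^\dagger\Omega V')+V^\dagger\Omega(V'-V)$$

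by $\Delta$. The right side tends to $-i\sum_lv_lH_l(\theta_*)$. The left side lies in $\mathsf K_\theta$, which converges to $\mathsf K_{\theta_*}$ because its dimension is constant. This contradicts (1). ∎

In each chart the trace norm is comparable to the coordinate distance. Thus Lemma 4, with $t$ a small multiple of $r$, yields $|\theta|\le r$.

## Appendix D: Proof of the converse bound

Feed a network with half of a maximally entangled state. Its output has the form $\Theta(J(\mathcal M_1)\otimes\dots\otimes J(\mathcal M_N))$, where the $\mathcal M_i$ are the maps in its slots and $\Theta$ is completely positive. The trace $g(\mathcal M_1,\dots,\mathcal M_N)$ of the output equals one whenever all the $\mathcal M_i$ are channels. We use only these properties, which also hold for indefinite causal order.

Let $\rho_{\mathcal E}$ be the output when every slot contains $\mathcal E$. We first show that

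$$f(\rho_{\mathcal E},\rho_{\mathcal E'})\ge2-e^{N\delta},\qquad\delta=\delta(\mathcal E,\mathcal E'). \tag{D1}$$

We may assume $\delta>0$. Two facts about $g$ are needed.

- Channels affinely span all trace-preserving linear maps over $\mathbb C$. By multilinearity, $g=1$ on all such maps.
- If $\mathcal M_i=\operatorname{Tr}_{\rm env}[A_i\,\cdot\,B_i^\dagger]$ with contractions $A_i,B_i$, then $|g|\le1$. Indeed, apply a Stinespring operator of $\Theta$ to the vectorized $A_i$ and $B_i$. This gives vectors with $g=\langle\Psi_B|\Psi_A\rangle$. Their norms are at most one, because a trace-non-increasing completely positive map can be completed to a channel.

Take dilations $V,W$ attaining $\delta$, and put $\Xi=\operatorname{Tr}_{\rm env}[W\cdot V^\dagger]$. Then $g(\Xi,\dots,\Xi)$ is the overlap of a purification of $\rho_{\mathcal E}$ with one of $\rho_{\mathcal E'}$.

The map $\Upsilon(X)=\delta^{-1}\operatorname{Tr}[(I-V^\dagger W)X]\,|0\rangle\langle0|$ has the form in the second fact, and $\Xi+\delta\Upsilon$ is trace preserving. Expanding $1=g(\Xi+\delta\Upsilon,\dots,\Xi+\delta\Upsilon)$ gives

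$$|1-g(\Xi,\dots,\Xi)|\le(1+\delta)^N-1,$$

which proves (D1).

Now consider the channels in (6) and a network of worst-case fidelity $F$. By (D1), the outputs have purifications $\Psi_j$ with $\|\Psi_j-\Psi_1\|\le\sqrt{2(e^{Nt}-1)}$. The targets have purifications $\Phi_j$ with $|\langle\Phi_j|\Psi_j\rangle|\ge\sqrt F$.

For $i\ne j$ we have $|\langle\Phi_i|\Phi_j\rangle|\le(1-h_0)^M$. Bounding the norm of the Gram matrix by its largest absolute row sum gives

$$\sum_{j=1}^K|\langle\Phi_j|\Psi_1\rangle|^2\le1+(K-1)(1-h_0)^M .$$

Each $|\langle\Phi_j|\Psi_1\rangle|$ is at least $\sqrt F-\sqrt{2(e^{Nt}-1)}$. Equation (6) follows. ∎

## Appendix E: Intermediate replication rates

For the family (10), put $R=1+p/(p+q)$. We show that $\omega(t)=\Theta(t^R)$, which gives the rate by (7).

Let $\theta<\theta'$ and $\Delta=\theta'-\theta$, and use primes for values at $\theta'$. Set $\tau=t^{1/(2p+2q)}$. Constants may depend on $p$ and $q$.

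The channel $\mathcal D_z$ has dilations $|j\rangle\mapsto|j\rangle e_j$, with $e_1=(1,0)$ and $e_0=(z,e^{i\phi}\sqrt{1-|z|^2})$. For $\phi=0$ they are Lipschitz in $\theta$, so $h=O(\Delta^2)$. Also $|z-z'|\ge c\Delta$, so the Fuchs–van de Graaf inequality gives $h=\Theta(\Delta^2)$.

*Upper bound.* Suppose $\delta\le t$. Both $z$ and $w$ are values of tests on $\mathcal E_\theta$. Multiply these tests by phases that make them positive at $\theta$, and apply Lemma 3(a). Since $1-|z|\le\theta^{2p}$, $|w|=1$ and $|w-w'|\ge c\theta^q\Delta$, we obtain

$$c\Delta\le4t+4\theta^p\sqrt t,\qquad c\,\theta^q\Delta\le4t .$$

Use the first inequality when $\theta\le\tau$ and the second when $\theta>\tau$. In both cases $\Delta=O(t^{R/2})$. Hence $\omega(t)=O(t^R)$.

*Lower bound.* Optimizing the phase $\phi$ gives

$$\delta(\mathcal D_z,\mathcal D_{z'})\le|1-\bar zz'|-\sqrt{(1-|z|^2)(1-|z'|^2)}\le\frac{|z-z'|^2}{|1-\bar zz'|}.$$

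The second step uses $|1-\bar zz'|^2-(1-|z|^2)(1-|z'|^2)=|z-z'|^2$.

Take $\theta'=\tau$ and $\Delta=\epsilon\,t^{R/2}$ with $0<\epsilon<1$, so that $\Delta\le\tau$. Then $|1-\bar zz'|\ge1-|z'|\ge c\tau^{2p}$. Since $\delta$ is subadditive under tensor products,

$$\delta(\mathcal E_\theta,\mathcal E_{\theta'})=O\big(\Delta^2\tau^{-2p}+\tau^q\Delta\big)=O(\epsilon t).$$

For a small fixed $\epsilon$ this is at most $t$, while $h=\Theta(t^R)$. Hence $\omega(t)=\Omega(t^R)$. ∎
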